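# Mott Insulators of Bosonic Atoms in a Fermi Sea: A Rigorous Mean-Field Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground states of the Bose–Fermi Hubbard model on an arbitrary lattice, with unrestricted boson occupations. We prove that the mean-field criterion for the bosonic Mott phase is a sufficient condition for incompressibility and for exponential decay of boson coherence, once the particle and hole energies are each reduced by an explicit amount $\varepsilon$. For any fermionic Hamiltonian one may take $\varepsilon=|U_{BF}|/2$. For a metal with hopping $J_F$ and bounded density of states, $\varepsilon$ is of order $(U_{BF}^2/J_F)\log(J_F/|U_{BF}|)$, so $|U_{BF}|$ may greatly exceed $U_{BB}$. The bounds are uniform in the volume and need neither a spectral gap nor the absence of a sign problem. The mean-field boundary cannot be improved uniformly over lattices, and the logarithm cannot be removed.

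## I. Introduction

Bosonic atoms in an optical lattice pass from a superfluid to a Mott insulator as the lattice is made deeper. Adding spin-polarized fermions changes the coherence of the bosons substantially [2]. The single-band theory of such mixtures was formulated by Albus, Illuminati and Eisert [1], who derived the Bose–Fermi Hubbard Hamiltonian and two analytical criteria. The first locates the onset of superfluidity. It is the mean-field criterion for bosons [3], with the chemical potential shifted by $U_{BF}n_F$. The second states that a one-dimensional mixture is linearly stable against demixing if

$$2\pi J_F\sin(\pi n_F)\,U_{BB}>U_{BF}^2 . \tag{1}$$

Both neglect correlations between the species. Later approximate treatments found that these correlations act in opposite directions. Static screening shrinks the Mott lobes [4,5], the slow response of the Fermi sea can enlarge them [5], and in one dimension the fermions can induce a density wave [6,7].

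Mathematical results are scarcer. Convergent expansions establish Mott phases at small hopping when the unperturbed system is classical and gapped [8]. Fernández, Fröhlich and Ueltschi [9] obtained the boundary of the first lobe to first order in the hopping, for bosons alone with at most two per site. Mean-field theory for bosons has been justified on the complete graph and, for the energy, at large coordination number [10]. None of this covers bosons coupled to a Fermi sea, which is gapless and in general has path-integral weights of both signs.

The closest earlier work is Grover's recent proof of the Mott gap of the half-filled Fermi–Hubbard model [11], which builds on an argument for hard-core bosons [12]. It fixes one doublon–holon world line, resums everything else, and bounds the result by operator norms. We follow that strategy. In Ref. [11] a site carries at most one line, and a site carrying a line decouples from the rest. Both properties fail in the mixture: any number of lines can share a site, other bosons keep hopping through it, and it remains coupled to the metal.

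We overcome these difficulties with a pairing of overlapping lines, an average over random signs, and a nonperturbative bound on the response of the Fermi sea. The result turns the Mott criterion of Ref. [1] into a theorem with a controlled error, valid up to the tip of each lobe. To our knowledge it is the first proof of a bosonic Mott phase in a metallic mixture.

Section II fixes the notation and Sec. III states the result. Sections IV and V contain the proof. Section VI shows in which sense the result is sharp, and Sec. VII lists what remains open.

## II. Model Hamiltonian

Let $\Lambda$ be a finite set of sites, with boson operators $a_x$ and fermion operators $b_x$. Write $n_x=a_x^\dagger a_x$, $f_x=b_x^\dagger b_x$, $U=U_{BB}>0$ and $V=U_{BF}$. The grand-canonical Hamiltonian is

$$K=-\sum_{x,y}J_{xy}a_x^\dagger a_y+\sum_x\Big[\frac U2n_x(n_x-1)-\mu_xn_x\Big]+V\sum_xn_xf_x+H_F . \tag{2}$$

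The matrix $J$ is Hermitian with zero diagonal, and $H_F$ acts on the fermions only. Trapping potentials are included in $\mu_x$ and $H_F$. We write $|J|$ for the matrix with entries $|J_{xy}|$ and set

$$t=\max_x\sum_y|J_{xy}| .$$

For a chain with amplitude $J_B$ per bond, $t=2J_B$.

The boson number $N_B$ is conserved and each of its sectors is finite dimensional. Since $U>0$, the lowest energy in a sector diverges as $N_B\to\infty$. Hence $K$ has a ground-state energy $E_0$, which may be degenerate.

Fix a Mott configuration of integers $\bar n_x\ge0$, with $n_*=\max_x\bar n_x\ge1$, and let $q_x=n_x-\bar n_x$. Given reference fermion densities $\nu_x$, the Hartree energies of a particle and a hole are

$$D_x^+=U\bar n_x-\mu_x+V\nu_x,\qquad D_x^-=U-D_x^+ .$$

Define

$$e_x(q)=D_x^+q+\frac U2q(q-1)=D_x^{\pm}|q|+\frac U2|q|(|q|-1), \tag{3}$$

where $\pm$ is the sign of $q$. Then

$$K=-\sum_{x,y}J_{xy}a_x^\dagger a_y+\sum_xe_x(q_x)+V\sum_xq_x(f_x-\nu_x)+K_F, \tag{4}$$

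with $K_F=H_F+V\sum_x\bar n_xf_x+\text{const}$. We denote by $K_{\rm at}$ the operator $K$ without its first term.

We choose $\nu_x$ and an error $\varepsilon$ by one of two rules.

**Rule A (arbitrary fermions).** $H_F$ is any Hermitian operator on the fermion Fock space, or on a sector of fixed fermion number. Take $\nu_x=1/2$ and $\varepsilon=|V|/2$.

**Rule B (Fermi sea).** $V\neq0$, and $K_F=\sum_{x,y}\xi_{xy}b_x^\dagger b_y+\text{const}$ on the full Fock space, with the fermion chemical potential included in $\xi$. Let $P=\mathbf 1(\xi<0)$ and take $\nu_x=P_{xx}$. Define

$$\rho(E)=\max_x\big[\mathbf 1(|\xi|<E)\big]_{xx},\qquad \kappa=|V|\sum_{j\ge0}2^{-j}\rho(2^j|V|), \tag{5}$$

and take $\varepsilon=20\kappa$.

Under Rule B, $\nu_x$ is the density of free fermions in the potential of the Mott configuration. The number $\kappa$ depends only on this one-particle problem and on $V$.

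## III. Phase stability and the Mott criterion

Put $\Delta_x^\pm=D_x^\pm-\varepsilon$ and

$$\chi_x(\varepsilon)=\frac{\bar n_x+1}{\Delta_x^+}+\frac{\bar n_x}{\Delta_x^-},$$

omitting the second term if $\bar n_x=0$. In its standard form [3], the mean-field criterion of Ref. [1] places site $x$ in the Mott phase when $t\chi_x(0)<1$.

**Theorem 1.** *Use Rule A or Rule B. Suppose that $\Delta_x^+>0$ for all $x$, that $\Delta_x^->0$ whenever $\bar n_x\ge1$, and that*

$$\alpha:=t\chi<1,\qquad \chi:=\max_x\chi_x(\varepsilon). \tag{6}$$

*Then every ground state of $K$ has the following properties.*

*(a) The boson number is exactly $\bar N=\sum_x\bar n_x$.*

*(b) For all $x,y$,*

$$|\langle a_x^\dagger a_y\rangle|\le\bar n_x\delta_{xy}+(n_*+1)\sum_{k\ge1}\chi^k\,(|J|^k)_{xy}. \tag{7}$$

*(c) Under Rule B, $|\langle f_x\rangle-\nu_x|\le20\kappa/|V|$ for all $x$.*

The rows of $|J|^k$ sum to at most $t^k$. So for $x\ne y$, Eq. (7) gives

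$$|\langle a_x^\dagger a_y\rangle|\le\frac{n_*+1}{1-\alpha}\,\alpha^{d(x,y)},$$

where $d$ is the distance in the hopping graph. It also bounds every eigenvalue of the boson one-body density matrix by $n_*+(n_*+1)\alpha/(1-\alpha)$. No mode is macroscopically occupied.

Part (a) implies a charge gap. Let $\mathcal E(N)$ be the lowest energy at $N_B=N$. Suppose the hypotheses hold after the shift $\mu_x\to\mu_x+\lambda$, for $\lambda=\lambda_1$ and for $\lambda=\lambda_2>\lambda_1$. The shift does not change $\nu_x$ or $\varepsilon$. For both values, $\mathcal E(N)-\lambda N$ is minimal at $\bar N$, so

$$\mathcal E(\bar N+1)+\mathcal E(\bar N-1)-2\mathcal E(\bar N)\ge\lambda_2-\lambda_1 .$$

In a homogeneous system with $\bar n_x=n$, put $U'=U-2\varepsilon$. Condition (6) is then a quadratic inequality for $\mu$. It has solutions if

$$U'>t\big(\sqrt{n+1}+\sqrt n\big)^2, \tag{8}$$

and the charge gap is then at least

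$$\sqrt{U'^2-2(2n+1)\,t\,U'+t^2}. \tag{9}$$

For $t=2J_B$, Eq. (8) is the lobe tip of Ref. [1] with $U$ replaced by $U'$. Under Rule A, $U'=U-|V|$, whether the fermions are interacting, disordered, fast or slow.

Rule B is much stronger for fast fermions. Suppose $\rho(E)\le E/\Theta$ for $E\ge|V|$, with some $\Theta\ge|V|$. Use this bound in Eq. (5) for $2^j|V|\le\Theta$, and $\rho\le1$ for the other terms. This gives

$$\kappa\le\frac{V^2}{\Theta}\Big(3+\log_2\frac{\Theta}{|V|}\Big). \tag{10}$$

For example, take a ring of $L$ sites with hopping $J_F$ and Fermi momentum $k_F=\pi n_F$. For $0\le k\le\pi$,

$$2J_F|\cos k-\cos k_F|\ge\frac2\pi J_F\sin k_F\,|k-k_F| .$$

Hence Eq. (10) holds with $\Theta=J_F\sin(\pi n_F)$, up to a term $O(|V|/L)$. On a long ring, the $n$th Mott lobe therefore exists at small $J_B$ for every $n\ge1$ as soon as $|V|\le\Theta$ and

$$J_F\sin(\pi n_F)\,U>40\,V^2\Big(3+\log_2\frac{J_F\sin(\pi n_F)}{|V|}\Big). \tag{11}$$

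This is a rigorous counterpart of Eq. (1). Section VI shows that its logarithm is necessary.

## IV. Response of the Fermi sea

The fermions enter the proof through one estimate. For an integer vector $m=(m_x)$, let $E(m)$ be the ground-state energy of

$$K_m=K+V\sum_xm_x(f_x-\nu_x).$$

This is the full interacting mixture with static charges $m_x$ that act on the fermions.

**Lemma 2.** *Under the hypotheses of Theorem 1,*

$$E(m)+\sum_xe_x(m_x)\ge E_0+\sum_x\Delta_x^\pm|m_x|, \tag{12}$$

*where $\pm$ is the sign of $m_x$.*

Under Rule A this follows from Eq. (3) and $|f_x-1/2|=1/2$. The rest of this section treats Rule B.

Fix an integer $M\ge1$ with $|m_x|\le M$ for all $x$. Let $\Omega$ be a normalized ground state of $K_m$, and set

$$\sigma=\max_x\|q_x\Omega\|,\qquad W_x=V(q_x+m_x),\qquad w=|V|(\sigma+M).$$

Then $\|W_x\Omega\|\le w$. Moreover, $K_m$ is the sum of $\sum\xi_{xy}b_x^\dagger b_y$, of $\sum W_xf_x$, and of purely bosonic terms.

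### A. Occupation away from the Fermi level

We use a pull-through formula, as in quantum field models [13]. For a one-particle vector $v$ let

$$b(v)=\sum_y\bar v_yb_y,\qquad B(v)=\sum_y\bar v_yW_yb_y .$$

The $W_y$ commute with each other and with the fermions, so $\{B(v),B(v)^\dagger\}=\sum_y|v_y|^2W_y^2$. Thus both $\|B(v)\Omega\|$ and $\|B(v)^\dagger\Omega\|$ are at most $w\|v\|$.

Put $R=K_m-E(m)\ge0$. Commuting $K_m$ with $b(v)$ gives

$$R\,b(v)\Omega=-b(\xi v)\Omega-B(v)\Omega .$$

If $v$ lies in the spectral subspace $\xi\ge\delta>0$, we integrate the derivative of $e^{-sR}b(e^{-s\xi}v)\Omega$ over $s$ and find

$$b(v)\Omega=-\int_0^\infty e^{-sR}B(e^{-s\xi}v)\Omega\,ds .$$

The same argument applies to $b(v)^\dagger$ with $e^{s\xi}v$ when $\xi\le-\delta$. Hence

$$\|b(v)\Omega\|\le\frac w\delta\|v\|\quad(\xi\ge\delta),\qquad \|b(v)^\dagger\Omega\|\le\frac w\delta\|v\|\quad(\xi\le-\delta). \tag{13}$$

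### B. Local density

Let $X$ be either $1$ or one of the $q_y$, and define

$$\Gamma(u,v)=\big\langle\Omega\big|X\big[b(u)^\dagger b(v)-\langle v,Pu\rangle\big]\big|\Omega\big\rangle=\overline{\Gamma(v,u)} .$$

If $v$ lies in the subspace $\xi\ge\delta$, the bracket equals $b(u)^\dagger b(v)$. If it lies in $\xi\le-\delta$, the bracket equals $-b(v)b(u)^\dagger$. Since $X$ commutes with the fermions, Eq. (13) gives, for any $u$ and any $v$ in the subspace $|\xi|\ge\delta$,

$$|\Gamma(u,v)|\le\sqrt2\,\frac w\delta\,\|u\|\,\|v\|\,\|X\Omega\|. \tag{14}$$

Let $\delta_j=2^j|V|$, and let $v_j$ be the projection of the unit vector at site $x$ onto $|\xi|<\delta_j$. Then $\|v_j\|^2\le\rho(\delta_j)$, and $\Gamma(v_j,v_j)=\langle X(f_x-\nu_x)\rangle$ for large $j$.

The bracket in $\Gamma(v_0,v_0)$ has norm at most $\|v_0\|^2$, so $|\Gamma(v_0,v_0)|\le\rho(\delta_0)\|X\Omega\|$. For $j\ge1$, the difference $d_j=v_j-v_{j-1}$ lies in $|\xi|\ge\delta_{j-1}$, and

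$$\Gamma(v_j,v_j)-\Gamma(v_{j-1},v_{j-1})=\Gamma(v_j,d_j)+\Gamma(d_j,v_{j-1}).$$

By Eq. (14), this has modulus at most $4\sqrt2\,(\sigma+M)\,2^{-j}\rho(\delta_j)\|X\Omega\|$. Summing over $j$ and using $4\sqrt2<6$, we obtain

$$|V|\,|\langle X(f_x-\nu_x)\rangle|\le6\kappa(\sigma+M)\|X\Omega\|. \tag{15}$$

### C. Boson fluctuations

Choose a site $y$ with $\|q_y\Omega\|=\sigma$. Reset its boson number to $\bar n_y$, using the Kraus operators $|\bar n_y\rangle\langle n|$, $n\ge0$. The resulting mixed state has energy at least $E(m)$.

In that state $q_y=0$ and the hopping terms at $y$ have zero mean. All terms that do not involve the bosons at $y$ keep their expectation values. Therefore, in $\Omega$,

$$\langle e_y(q_y)\rangle+V\langle q_y(f_y-\nu_y)\rangle\le2\sum_x|J_{xy}|\,|\langle a_x^\dagger a_y\rangle|\le2t(n_*+\sigma).$$

Equation (3) gives $\langle e_y(q_y)\rangle\ge U(\sigma^2-\sigma)/2$. Together with Eq. (15) for $X=q_y$, this yields

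$$\frac U2(\sigma^2-\sigma)\le6\kappa\,\sigma(\sigma+M)+2t(n_*+\sigma). \tag{16}$$

At a site with $\bar n_x=n_*$ we have $\Delta_x^++\Delta_x^-=U-40\kappa$. Hence $\beta:=40\kappa/U<1$, and by the Cauchy–Schwarz inequality

$$\chi\ge\frac{(\sqrt{n_*+1}+\sqrt{n_*})^2}{U-40\kappa}\ge\frac{4n_*+1}{(1-\beta)U}.$$

Since $t\chi<1$ and $n_*\ge1$, Eq. (16) implies

$$\sigma^2\le\sigma+\beta\cdot\tfrac3{10}\sigma(\sigma+M)+(1-\beta)\big(1+\tfrac45\sigma\big).$$

The right side is affine in $\beta$, so this inequality also holds with $\beta=1$ or with $\beta=0$. The first case gives $\sigma\le13M/7$, and the second gives $\sigma<9/4$. In either case $\sigma\le7M/3$. Equation (15) with $X=1$ becomes

$$|V|\,|\langle f_x\rangle-\nu_x|\le20\kappa M . \tag{17}$$

Taking $m=0$ and $M=1$ proves Theorem 1(c).

### D. Adding the charges in layers

Let $m^{(M)}$ be $m$ with its entries truncated to $[-M,M]$. Use a ground state of $K_{m^{(M)}}$ as a trial state for $K_{m^{(M-1)}}$. By Eq. (17),

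$$E(m^{(M)})\ge E(m^{(M-1)})-20\kappa M\,\#\{x:|m_x|\ge M\}.$$

Summation over $M\ge1$ gives

$$E(m)\ge E_0-20\kappa\sum_x\Big[|m_x|+\tfrac12|m_x|(|m_x|-1)\Big].$$

Because $20\kappa=\varepsilon<U$, the quadratic term is compensated by the one in Eq. (3). This proves Lemma 2. ∎

## V. World-line expansion

Let $\Psi$ be a normalized ground state of $K$ with definite $N_B$. For $0<\tau<T$ consider

$$1=\langle\Psi|e^{-2T(K-E_0)}|\Psi\rangle, \tag{18}$$

$$G_{xy}(\tau)=\langle\Psi|e^{-(T-\tau)(K-E_0)}a_x\,e^{-\tau(K-E_0)}a_y^\dagger\,e^{-T(K-E_0)}|\Psi\rangle . \tag{19}$$

The function $G_{xy}$ does not depend on $T$.

We expand both expressions in Dyson series in the boson hopping, on the time window $[-T,T]$. The series converge absolutely, because the sectors are finite dimensional. Each term is labeled by a piecewise constant history $q(s)$. Its weight is a product of three factors:

- the hopping amplitudes;
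- the matrix elements of the boson operators;
- a fermionic factor, namely the time-ordered evolution generated by $K_{\rm at}-E_0$ along $q(s)$, taken between the components of $\Psi$ belonging to $q(-T)$ and $q(T)$.

The last factor is complex in general. We shall resum it before taking any modulus.

### A. Particle and hole lines

Call a change of one $q_x$ by one unit a *step*. A hop consists of a lowering step at one site and a raising step at another. Equation (19) also contains a raising step at $(y,0)$, the *source*, and a lowering step at $(x,\tau)$, the *sink*.

A step between $\pm(\ell-1)$ and $\pm\ell$ has *level* $\ell\ge1$. Its matrix element is $\sqrt\ell\,\phi_x^\pm(\ell)$, where

$$\phi_x^+(\ell)^2=\frac{\bar n_x+\ell}{\ell},\qquad \phi_x^-(\ell)^2=\frac{\bar n_x+1-\ell}{\ell}\quad(\ell\le\bar n_x). \tag{20}$$

Both functions are nonincreasing in $\ell$. At $\ell=1$ the squares equal $\bar n_x+1$ and $\bar n_x$.

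A step is an *opening* if it increases $|q_x|$, and a *closing* otherwise. At each site we add $|q_x(-T)|$ labeled openings at time $-T$ and $|q_x(T)|$ labeled closings at time $T$. A *pairing* matches the closings at each site one to one with earlier openings at that site. A matched pair is a *line*. At any time exactly $|q_x|$ lines are present at $x$. They are particle lines if $q_x>0$ and hole lines if $q_x<0$.

With $q!=\prod_x|q_x|!$, the number of pairings is

$$\sqrt{q(-T)!\;q(T)!}\;\prod_{\text{steps}}\sqrt\ell . \tag{21}$$

This is a form of Wick's theorem. Going forward in time, a closing step of level $\ell$ has $\ell$ possible partners, and the final closings can be matched in $q(T)!$ ways. At each site, opening and closing steps of a given level alternate. So the product of the levels of all opening steps, divided by that of all closing steps, is $q(T)!/q(-T)!$. Equation (21) follows.

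We may therefore delete all factors $\sqrt\ell$ from the weights, sum over pairings, and divide by $\sqrt{q(-T)!\,q(T)!}$.

Orient particle lines forward in time and hole lines backward. Each line then starts at a raising step or a time boundary, and ends at a lowering step or a time boundary. A hop joins the end of one line to the start of another. The lines thus form oriented loops and open paths, without branching.

An open path $\gamma$ with $k$ hops is given by sites $x_0,\dots,x_k$ and times $s_0,\dots,s_{k+1}$. Its $j$th line lies at $x_j$ and is traversed from $s_j$ to $s_{j+1}$.

### B. Weight of one path

Define

$$g_x(s)=\begin{cases}(\bar n_x+1)\,e^{-\Delta_x^+s},&s>0,\\ \bar n_x\,e^{-\Delta_x^-|s|},&s<0.\end{cases}$$

Then $\int g_x=\chi_x(\varepsilon)$ and $g_x\le n_*+1$.

**Lemma 3.** *Let $\gamma$ be a path that starts at the source in Eq. (19), or one that joins the two time boundaries in Eq. (18). Let $A(\gamma)\,ds_1\cdots ds_k$ be the total weight of the paired histories containing $\gamma$, summed over its boundary labels. Then*

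$$|A(\gamma)|\le C\prod_{j=1}^k|J_{x_jx_{j-1}}|\prod_{j=0}^kg_{x_j}(s_{j+1}-s_j). \tag{22}$$

*If $\gamma$ ends at the sink, $C=1$. Otherwise $C$ depends only on $N_B$ and $n_*$.*

*Proof.* If $\gamma$ places a particle line and a hole line on one site at the same time, then $A(\gamma)=0$. Otherwise let $m_x(s)$ be the number of its particle lines at $(x,s)$ minus the number of its hole lines there.

*Removing the path.* Deleting $\gamma$ from a paired history leaves a paired history $r(s)=q(s)-m(s)$ that satisfies

$$r_xm_x\ge0,\qquad\bar n_x+r_x+m_x\ge0,\qquad \bar n_x+r_x\ge0 . \tag{23}$$

Conversely, adding $\gamma$ to any paired history obeying Eq. (23) gives a paired history containing $\gamma$. Let $\mathcal H_m$ be the subspace of the original Hilbert space in which the boson configuration $r$ obeys Eq. (23).

A step of $r_x$ of level $\ell$ is a step of $q_x$ of level $\ell+|m_x|$ with the same sign $\pm$. We sum over the pairings of $r$, using Eq. (21). That step then has weight $\sqrt\ell\,\phi_x^\pm(\ell+|m_x|)$. This is its ordinary matrix element multiplied by

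$$\theta=\phi_x^\pm(\ell+|m_x|)\big/\phi_x^\pm(\ell)\in[0,1].$$

Let $\tilde a_x$ be $a_x$ with its matrix elements multiplied by these factors, and with $\theta=0$ for all steps not allowed by Eq. (23). On a time interval where $m$ is constant, the sum over the hops of $r$ is the Dyson series of the evolution generated on $\mathcal H_m$ by $L_m-E_0$, where

$$L_m=-\sum_{x,y}J_{xy}\tilde a_x^\dagger\tilde a_y+K_{\rm at}(r+m).$$

*Bounding $L_m$.* Equation (3) gives $e_x(r+m)=e_x(r)+e_x(m)+Urm$. Since $r_xm_x\ge0$, on $\mathcal H_m$ we have

$$L_m\ge\tilde K_m+\sum_xe_x(m_x), \tag{24}$$

where $\tilde K_m$ is $K_m$ with every $a_x$ in the hopping term replaced by $\tilde a_x$.

We claim that $\tilde K_m\ge E(m)$. Take independent random signs $\zeta_{x,i}$, $i\ge1$, whose means are the factors $\theta$ for the steps between occupations $i-1$ and $i$ at $x$. Define the diagonal unitary

$$S=\prod_x\prod_{i=1}^{n_x}\zeta_{x,i}.$$

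Conjugation by $S$ multiplies $\langle i-1|a_x|i\rangle$ by $\zeta_{x,i}$. It leaves all terms of $K_m$ except the boson hopping unchanged. A hop involves two different sites, whose signs are independent. Therefore

$$\tilde K_m=\mathbb E\,[S K_mS^\dagger]\ge E(m).$$

Combining this with Eq. (24) and Lemma 2 gives

$$L_m-E_0\ge\sum_x\Delta_x^\pm|m_x| . \tag{25}$$

*Collecting the factors.* The weight $A(\gamma)$ is a matrix element of a time-ordered product of operators acting on $r$ and the fermions.

By Eq. (25), the norms of the evolutions multiply to at most $\prod_je^{-\Delta_{x_j}^\pm|s_{j+1}-s_j|}$, with $+$ for particle lines and $-$ for hole lines.

At a step of $\gamma$, the configuration $r$ does not change. The operator inserted there is a projection onto the next subspace $\mathcal H_m$, times a function of $r$ bounded by $\phi_{x_j}^\pm(1)$. Each line has at most two steps, and $\phi_{x_j}^\pm(1)\ge1$ whenever the line can occur. A line thus contributes at most $\bar n_{x_j}+1$ or $\bar n_{x_j}$. Each hop also contributes its amplitude.

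If $\gamma$ ends at the sink, then $r=q$ at both time boundaries. The factorials cancel and both boundary vectors equal $\Psi$. This proves Eq. (22) with $C=1$.

If $\gamma$ meets a time boundary at site $z$, the $|q_z|$ choices of label and the ratio of factorials leave a factor $\sqrt{|q_z|}$. The boundary vector is then obtained from $\Psi$ by a shift of $q_z$ and this factor, and has norm at most $\sqrt{N_B+n_*}$. In Eq. (19) the sink is now a step of $r$, and it is represented by $\tilde a_x$. The configuration $r$ has at most $N_B+1$ bosons, so this operator has norm at most $\sqrt{N_B+1}$. These factors give $C$. ∎

### C. Proof of Theorem 1

Choose $\lambda>0$ smaller than every $\Delta_x^\pm$ that occurs in the $g_x$, and so small that

$$\alpha_\lambda=t\max_{x,\pm}\int g_x(s)e^{\pm\lambda s}ds<1 .$$

This is possible by Eq. (6).

Consider the paths of Lemma 3 that start at a given point and end at a given time boundary. Their displacement $s_{k+1}-s_0$ has modulus at least $T$. In Eq. (22), multiply each factor $g_{x_j}(s)$ by $e^{\pm\lambda s}$, choosing the sign of the displacement. This multiplies the product by at least $e^{\lambda T}$. Integrate over the first $k$ time increments, bound the last factor by $n_*+1$, and sum over the sites and over $k$. The total weight of these paths is at most

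$$\frac{C(n_*+1)}{1-\alpha_\lambda}\,e^{-\lambda T} \tag{26}$$

in modulus.

*Part (a).* Let $Q=N_B-\bar N$. In each paired history of Eq. (18), $Q$ is the number of particle lines minus the number of hole lines at time $-T$. A path with both ends at $-T$ contributes one of each. So $Q$ equals the number of paths from $-T$ to $T$ minus the number from $T$ to $-T$.

Multiply Eq. (18) by $Q$ and insert this identity. By Eq. (26),

$$|Q|\le2|\Lambda|\,\frac{C(n_*+1)}{1-\alpha_\lambda}\,e^{-\lambda T}.$$

Letting $T\to\infty$ at fixed $\Lambda$ gives $Q=0$. Ground states with definite $N_B$ span the ground space, so (a) follows.

*Part (b).* By (a), $\Psi$ may now be any ground state. In each paired history of Eq. (19), exactly one path starts at the source. It ends at the sink or at a time boundary. The second contribution vanishes as $T\to\infty$, by Eq. (26). For the first, Lemma 3 with $C=1$ gives

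$$|G_{xy}(\tau)|\le g_x(\tau)\delta_{xy}+(n_*+1)\sum_{k\ge1}\chi^k(|J|^k)_{xy}.$$

As $\tau\downarrow0$, $G_{xy}(\tau)\to\delta_{xy}+\langle a_y^\dagger a_x\rangle$ and $g_x(\tau)\to\bar n_x+1$. This is Eq. (7). Part (c) was proved in Sec. IV. ∎

## VI. Onset of coherence and breaking of translation symmetry

In this section we use Rule B and take $\bar n_x=n$, $\mu_x=\mu$ and $\nu_x=\nu$ independent of $x$.

First apply Theorem 1 at $J=0$, assuming $D^\pm>\varepsilon$. The ground space is spanned by states with a definite boson configuration. For these, (b) gives $n_x\le n$, and (a) forces equality. The lowest energy $E_{\rm at}$ of $K_{\rm at}$ is therefore attained by the uniform Mott state times the free Fermi sea.

### A. The mean-field boundary

Let $J_{xy}=t/z$ on the bonds of a $z$-regular graph. Then $(|J|^k)_{xy}\le t^k/z$ for $k\ge1$. Inside the region $t\chi(\varepsilon)<1$, Eq. (7) gives

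$$|\langle a_x^\dagger a_y\rangle|\le\frac{(n+1)\alpha}{(1-\alpha)\,z}\qquad(x\ne y).$$

Outside the mean-field lobe the behavior is different.

**Proposition 4.** *Suppose $D^\pm>\varepsilon$ and $t\chi(0)>1$. In every ground state, the average of $\langle a_x^\dagger a_y\rangle$ over oriented bonds is at least a constant $c>0$ that depends only on $n$, $t$ and $D^\pm$.*

*Proof.* Take the Fermi sea times the Gutzwiller product of the site vectors

$$\frac{1}{\sqrt{\mathcal N}}\Big(|n\rangle+\eta\frac{\sqrt{n+1}}{D^+}|n+1\rangle+\eta\frac{\sqrt n}{D^-}|n-1\rangle\Big),\qquad \mathcal N=1+O(\eta^2).$$

Here $\langle e(q_x)\rangle=\eta^2\chi(0)/\mathcal N$ and $\langle a_x\rangle=\eta\chi(0)/\mathcal N$. The third term of Eq. (4) has zero mean. Hence

$$\frac{E_0-E_{\rm at}}{|\Lambda|}\le\frac{\eta^2\chi(0)}{\mathcal N}\Big(1-\frac{t\chi(0)}{\mathcal N}\Big)=:-ct,$$

which is negative for small $\eta$. Since $K_{\rm at}\ge E_{\rm at}$, any ground state has $\sum J_{xy}\langle a_x^\dagger a_y\rangle\ge ct|\Lambda|$. ∎

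If the bosons hop on the complete graph, Proposition 4 gives Bose–Einstein condensation: the uniform mode contains at least $c(|\Lambda|-1)$ atoms. On hypercubic lattices it gives a bond coherence that stays positive as $z\to\infty$, whereas inside the lobe the coherence is $O(1/z)$.

The two boundaries $t\chi(\varepsilon)=1$ and $t\chi(0)=1$ merge as $\kappa/U\to0$. In this limit the criterion of Ref. [1] is the optimal sufficient condition among those valid for all lattices with a given $t$.

### B. The logarithm

Consider half-filled fermions on a ring of $L\equiv2\pmod4$ sites, with dispersion $\xi(k)=-2J_F\cos k$, and let $J=0$. The Peierls instability of this mixture is known [6,7]. A simple bound on its threshold is enough here.

**Proposition 5.** *If*

$$U<\frac{V^2}{2\pi J_F}\,\operatorname{arsinh}\frac{\pi J_F}{|V|}, \tag{27}$$

*then for large $L$ no ground state has $n_x=n$ at all sites, whatever the value of $\mu$.*

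*Proof.* Compare with the configuration $q_x=(-1)^x$. Its boson energy per site is higher by $(D^++D^-)/2=U/2$. The fermion bands become $\pm\sqrt{\xi(k)^2+V^2}$. As $L\to\infty$, this lowers the energy per site by

$$\frac1\pi\int_0^{\pi/2}\Big(\sqrt{4J_F^2\sin^2k+V^2}-2J_F\sin k\Big)dk\ \ge\ \frac{V^2}{2\pi J_F}\int_0^{\pi J_F/|V|}\big(\sqrt{1+u^2}-u\big)du .$$

We used $\sin k\le k$ and the fact that the integrand decreases with $\sin k$. Since $\sqrt{1+u^2}-u\ge1/(2\sqrt{1+u^2})$, the gain exceeds $U/2$ under Eq. (27). ∎

At half filling, the right side of Eq. (27) is the threshold (1) multiplied by $\operatorname{arsinh}(\pi J_F/|V|)$. For fast fermions there is thus a range of $U$ in which Eq. (1) holds but the uniform Mott state is not the ground state. Equations (11) and (27) together fix the threshold for that state at $J=0$, up to a constant factor, as

$$U\asymp\frac{V^2}{J_F}\log\frac{J_F}{|V|}\qquad(|V|\ll J_F).$$

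In particular, Theorem 1 would be false with $\varepsilon$ replaced by any fixed multiple of $V^2/J_F$.

## VII. Summary and Outlook

We have proved that the bosonic Mott lobes of the Bose–Fermi Hubbard model contain the Hartree-shifted mean-field lobes with $U_{BB}$ reduced by $2\varepsilon$. The result holds on every lattice and gives the explicit charge gap (9) and the correlation bound (7). It limits how far screening can shrink a lobe: by at most $|U_{BF}|$ for arbitrary fermions, and by $O((U_{BF}^2/J_F)\log(J_F/|U_{BF}|))$ for a metal with bounded density of states. The second estimate has the correct order in one dimension.

Several questions remain. The constant 20 in Rule B is not optimized. On a fixed lattice the condition is sufficient but need not be necessary, and we do not prove superfluidity in finite dimensions. In a trap, the criterion must hold at every site, which excludes superfluid shells. Finally, we have not treated the composite-fermion phases [14], in which the boson number at a site depends on whether a fermion is present. They include the deep-lattice regime of Ref. [1] with one atom per site, and would require world lines that are also carried by fermion hops.
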